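# When Does Likelihood Fit Pin Down Saving? Heterogeneity and Risk in Short Panels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give conditions under which the fit of a short earnings history controls saving and welfare. Log earnings are the sum of a permanent effect, a stationary diffusion, and a transitory shock, all nonparametric. Four observations identify these components for broad classes of diffusions, and three do not. A fixed window also determines the model among all stationary reversible rivals, whatever their hidden states or heterogeneity. Over regular classes of rivals, the errors in mean assets and welfare vanish uniformly with the Kullback–Leibler divergence on that window. By contrast, two economies can share every moment involving at most three dates while one holds wealth and the other holds none.

**Keywords:** calibration, hidden Markov model, identification, income risk, misspecification, time reversibility.

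**JEL codes:** C14, C23, C52, D15, E21.

## 1 Introduction

Macroeconomists choose an earnings process by its fit to panel data and then use it to predict saving and welfare. Cheng and Toda (2026) show how fragile this step can be. Calibrations of one process to 70 moments attain similar fit, while the implied wealth varies about threefold. They recommend ranking models by the likelihood of short earnings histories. Their recommendation raises a further question: does a good likelihood fit guarantee a good economic prediction?

There are three obstacles. Over a few years, a permanent effect resembles a persistent shock, and Cheng and Toda take identification as an assumption. Households also plan beyond the end of the panel and may act on information that the model omits. Finally, fitted models are misspecified, so we need a guarantee that survives approximate fit.

In this paper, we address all three obstacles for stationary, time-reversible latent processes. The class contains the stationary Ornstein–Uhlenbeck (OU) process and the piecewise linear variance (PLV) diffusion, which has the highest likelihood in Cheng and Toda (2026). We obtain three main results.

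First, four observations separate heterogeneity from risk (Theorem 1). Under the regularity conditions below, they identify the permanent effect, the diffusion, and the transitory shock when the diffusion has a reflecting barrier, a kink in its stationary density, or a linear drift. If permanent effects are Gaussian, they identify every ergodic diffusion.

Second, a short window determines the model among *all* reversible hidden Markov economies (Theorem 2). The rival may have any number of latent variables, any form of permanent heterogeneity, and nonadditive shocks. If it matches the window, it must imply the same earnings dynamics at every horizon and the same household forecasts. Eight observations suffice for PLV with nonparametric permanent effects. Without permanent effects, any four dates suffice for every diffusion.

Third, the conclusion is stable under misspecification (Theorem 3). A small Kullback–Leibler (KL) divergence on the window forces small errors in stationary mean assets and welfare. The guarantee is uniform over classes of economies with no bound on the dimension of the state. Moments involving at most three dates offer no such general guarantee (Proposition 2).

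These results rest on stationarity and reversibility. They do not cover the nonstationary initial conditions or the nonreversible processes that Cheng and Toda also estimate. Some restriction on rivals is unavoidable: a household whose state is its entire future persistent path has different information but the same law of earnings.

### 1.1 Related literature

The closest work is Arellano, Blundell, and Bonhomme (2017). Building on Hu and Schennach (2008) and Wilhelm (2015), they study identification of nonlinear earnings dynamics, including an extension to permanent effects, under high-level conditions on conditional expectation operators. We verify the conditions we need from the coefficients of the diffusion, and we do not impose them on the rival. Gassiat, Le Corff, and Lehéricy (2020) identify a hidden chain with unknown additive noise. Their model has no permanent effect, and their tail condition excludes PLV. Alexandrovich, Holzmann, and Leister (2016) treat finite state spaces. Hansen, Scheinkman, and Touzi (1998) and Gobet, Hoffmann, and Reiß (2004) use reversibility for diffusions observed without noise. Kotlarski (1967) identifies a permanent effect when the remaining shocks are independent.

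Our proofs borrow reflection positivity from Osterwalder and Schrader (1973) and the equality case of the operator Jensen inequality from Petz (1986). The passage from a finite window to all horizons resembles the flat extensions of Curto and Fialkow (1996). The stability proof uses hierarchies of forecasts, as in Hoover and Keisler (1984) and Mertens and Zamir (1985).

## 2 Reversible economies

In this section, we define the earnings models and the saving problem. We write $\phi_Z$ for the characteristic function of $Z$ and set $e_s(x):=e^{isx}$. All $L^2$ spaces are complex. Tildes mark objects of a second economy.

### 2.1 State-space model

A *reversible economy* $\mathcal M$ consists of a standard Borel probability space $(\mathcal S,m)$, Markov kernels $(P_t)_{t\ge0}$ on $\mathcal S$, and a Markov kernel $K$ from $\mathcal S$ to $\mathbb R$. We require $(P_t)$ to act on $L^2(m)$ as a strongly continuous semigroup of self-adjoint operators. The state $S_t$ is the stationary Markov process with law $m$ and transitions $P_t$. Given the states, log earnings $Y_t$ at distinct dates are independent with laws $K(S_t,\cdot)$. We do not require ergodicity. By the spectral theorem, each $P_t$ is positive semidefinite and injective and has dense range.

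An economy is *additive* if
$$Y_t=\alpha+X_t+\epsilon_t,\qquad S_t=(\alpha,X_t),$$
where the three components are independent, the $\epsilon_t$ are iid, and $X$ is a real-valued reversible process in the sense above. We write $\pi$ and $P_t$ for the law and semigroup of $X$. As part of the definition, we require two conditions:

- $X$ is ergodic, so that $P_tg\to\int g\,d\pi$ in $L^2(\pi)$ as $t\to\infty$.
- $\phi_{Y_0}$ is nonzero on a dense set.

The second condition holds whenever $\mathbb Ee^{c|Y_0|}<\infty$ for some $c>0$. The laws of $\alpha$ and $\epsilon_t$ are otherwise arbitrary.

### 2.2 Persistent dynamics

Every regular, positive recurrent scalar diffusion is reversible at stationarity (Kent, 1978). We single out two nonparametric classes.

**Assumption 1 (Barrier or kink).** $X$ is a nonexplosive stationary diffusion on a closed interval $\mathcal X\subseteq\mathbb R$, reflected at finite endpoints, with generator $\mathcal L\varphi=(v\pi\varphi')'/(2\pi)$. The instantaneous variance $v$ and stationary density $\pi$ are positive and continuous on $\mathcal X$. Outside a finite set, $v$ and $\ell:=\pi'/\pi$ are continuously differentiable and, for some constant $C$,
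$$v\ge1/C,\qquad |v'|\le Cv,\qquad |\ell'|\le C(1+|\ell|).\tag{2.1}$$
Either $\mathcal X$ has a finite endpoint or $\ell$ has a jump.

The drift $(v'+v\ell)/2$ may be nonlinear. PLV has drift $-\kappa x$ and variance $v(x)=\sigma^2+c_+x^++c_-x^-$. Hence $\ell=-(2\kappa x+v')/v$ and $\ell'=-(2\kappa+\ell v')/v$ away from zero, and $\ell$ jumps by $-(c_++c_-)/\sigma^2$ at zero. Thus PLV satisfies Assumption 1 unless it reduces to OU.

**Assumption 2 (Affine tails).** After rescaling, $X$ is a stationary solution of $dX=\mu(X)\,dt+dB$, where $\mu$ is continuously differentiable and $\pi(x)\le Ce^{-|x|/C}$. For some $\kappa\ge0$, the function
$$V(x):=\tfrac12\left(\mu(x)^2+\mu'(x)-\kappa^2x^2\right)$$
is bounded and uniformly continuous.

This class contains every smooth drift that equals $-\kappa x$, with $\kappa>0$, outside a bounded set. It also contains every smooth drift that is constant and points inward in each tail, which generates Pareto tails in $e^X$.

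### 2.3 Saving problem

We use the saving problem of Cheng and Toda (2026), but we retain permanent effects and do not normalize mean earnings. A household observes $(S_t,Y_t)$ at $t=0,1,\dots$ and maximizes $\mathbb E\sum_t\beta^tu(c_t)$ subject to
$$a_{t+1}=Ra_t+e^{Y_t}+b-c_t\ge0,\qquad c_t>0,\qquad a_0=0.$$
Here $u(c)=c^{1-\gamma}/(1-\gamma)$, $\gamma>1$, $b>0$, $R\ge1$, and $0<\beta R<1$. Welfare $\mathcal W(\mathcal M)$ is the maximized expected utility. Stationary mean assets are $A(\mathcal M):=\lim_t\mathbb Ea_t$, which exists by Lemma C.1.

## 3 Identification from short panels

We first compare additive economies with one another and then with all reversible economies. Appendices A and B contain the proofs.

### 3.1 Permanent heterogeneity

**Theorem 1 (Four observations).** *Let two additive economies have the same law of earnings at four equally spaced dates. Suppose that one of the following holds:*

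*(i) The law of one permanent effect is a convolution factor of the other, as when both are Gaussian or one is constant.*

*(ii) $X$ satisfies Assumption 1.*

*(iii) $\mathbb E|Y_0|<\infty$, $\mathbb E[X_t\mid X_0]=e^{-\kappa t}X_0$ with $\kappa>0$, and $\phi_\alpha$ has no real zeros.*

*Then there are constants with $c_1+c_2+c_3=0$ such that $\tilde\alpha$, the process $\tilde X$, and $\tilde\epsilon_t$ have the laws of $\alpha+c_1$, $X+c_2$, and $\epsilon_t+c_3$.*

Conditions (ii) and (iii) restrict only the first economy. Condition (i) restricts neither persistent process.

Three equally spaced observations do not suffice. Take Gaussian components and OU dynamics, and let $\rho$ be the persistence over one gap. The values
$$(\operatorname{var}\alpha,\operatorname{var}X_t,\rho,\operatorname{var}\epsilon_t)=(0,4,\tfrac12,2)\quad\text{and}\quad(\tfrac12,\tfrac92,\tfrac13,1)$$
both give autocovariances $6,2,1$ at lags $0,1,2$.

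### 3.2 Comparison with all reversible economies

We call $\mathcal M$ a *factor* of $\tilde{\mathcal M}$ if a Borel map $\chi:\tilde{\mathcal S}\to\mathcal S$ carries $\tilde m$ to $m$ and
$$\tilde P_t(g\circ\chi)=(P_tg)\circ\chi,\qquad \tilde Kf=(Kf)\circ\chi\qquad\text{a.e.}\tag{3.1}$$
for all $t$ and all bounded Borel $f,g$. The rest of the rival's state is then useless for forecasting earnings. A finite set of dates $D$ *determines* $\mathcal M$ if $\mathcal M$ is a factor of every reversible economy with the same law of $Y_D:=(Y_t)_{t\in D}$.

We call $K$ *complete* if $\mathbb E[g(S_0)\mid Y_0]=0$ implies $g=0$ for $g\in L^2(m)$. In an additive economy, *$n$ changes are complete* at gap $\Delta$ if, for $g\in L^2(\pi)$,
$$\mathbb E[g(X_0)\mid X_\Delta-X_0,\dots,X_{n\Delta}-X_0]=0\quad\Longrightarrow\quad g=0.\tag{3.2}$$

**Theorem 2 (A finite window determines the economy).**

*(i) If $K$ is complete, any four distinct dates determine $\mathcal M$. This applies to every additive economy with a constant permanent effect.*

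*(ii) If $\mathcal M$ is additive and $n$ changes are complete at gap $\Delta$, then $2n+4$ consecutive dates at that gap determine $\mathcal M$.*

We can verify (3.2) from the drift and variance.

**Proposition 1 (Completeness of changes).** *At every gap $\Delta>0$, one change is complete for OU, two are complete under Assumption 1, and three are complete under Assumption 2.*

Thus windows of six, eight, and ten observations, respectively, determine these economies with nonparametric permanent and transitory components.

### 3.3 Limitations of three-date targets

Each of the 70 targets in Cheng and Toda (2026) depends on laws of earnings at no more than three dates. Even the collection of all such targets, at all lags, can fail to determine whether households save.

**Proposition 2 (Three dates do not determine saving).** *For any parameters in §2.3, there are ergodic finite-state reversible economies $\mathcal M$ and $\tilde{\mathcal M}$ with the same law of earnings at every three dates, such that $K$ is complete and $A(\mathcal M)=0<A(\tilde{\mathcal M})$.*

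The proof is in Appendix C. The number four in Theorem 2(i) is therefore sharp for every observation schedule.

## 4 Economic consequences of likelihood fit

We now allow the fit to be imperfect. We call a class $\mathcal C$ of reversible economies *regular* if $e^{Y_0}$ is uniformly integrable over $\mathcal C$ and, for each bounded Lipschitz $f$,
$$\lim_{t\downarrow0}\ \sup_{\mathcal C}\ \mathbb E|Kf(S_t)-Kf(S_0)|^2=0.\tag{4.1}$$
Condition (4.1) limits how quickly the systematic part of earnings can move. For example, a class of additive diffusion economies is regular if $\mathbb Ev(X_0)$ and $\mathbb Ee^{qY_0}$ are bounded over the class for some $q>1$. Members of a regular class need not be identified or share a state space.

Define the prediction error
$$\operatorname{Err}(\tilde{\mathcal M}):=|A(\tilde{\mathcal M})-A(\mathcal M)|+|\mathcal W(\tilde{\mathcal M})-\mathcal W(\mathcal M)|.$$

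**Theorem 3 (Fit controls saving and welfare).** *Suppose that $D$ determines $\mathcal M$, that $\mathbb Ee^{Y_0}<\infty$ in $\mathcal M$, and that $\mathcal C$ is regular. If $\mathcal M_k\in\mathcal C$ and the law of $Y_D$ in $\mathcal M_k$ converges weakly to its law in $\mathcal M$, then $\operatorname{Err}(\mathcal M_k)\to0$. Consequently, there is a nondecreasing function $\omega$ with $\omega(\delta)\to0$ as $\delta\downarrow0$ such that*
$$\operatorname{Err}(\tilde{\mathcal M})\le\omega(\mathrm{KL}_D)\qquad\text{for all }\tilde{\mathcal M}\in\mathcal C,\tag{4.2}$$
*where $\mathrm{KL}_D$ is the KL divergence between the two laws of $Y_D$, in either order.*

The theorem has two readings. If $\mathcal M$ generates the data, (4.2) bounds the error of every candidate in $\mathcal C$, including the pseudo-true member of a misspecified family. If $\mathcal M$ is a fitted model, such as stationary PLV with finite mean earnings, (4.2) bounds its error against every possible truth in $\mathcal C$.

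The penalized likelihood argument of Barron and Cover (1991) gives a sample version.

**Corollary 1 (Model selection).** *Under the assumptions of Theorem 3, let $y_1,\dots,y_I$ be iid histories on $D$ from $\mathcal M$, with density $p$. Let candidates $\mathcal M_1,\mathcal M_2,\ldots\in\mathcal C$ have densities $p_k$, and let $\hat k$ maximize $\sum_i\log p_k(y_i)-4\log k$ to within one. For every $\delta>\inf_k\mathrm{KL}(p\,\|\,p_k)$, almost surely $\operatorname{Err}(\mathcal M_{\hat k})\le\omega(\delta)$ for all large $I$. If the infimum is zero, the selected model consistently estimates mean assets and welfare.*

Appendix C proves both results.

## 5 Conclusion

For stationary reversible earnings dynamics, short histories can settle long-run economic questions. Four observations separate permanent heterogeneity from persistent risk for broad classes of diffusions. A fixed window determines household forecasts among all reversible rivals. Approximate fit on that window controls saving and welfare.

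Two questions remain open. We have not shown that finitely many changes are complete for every ergodic diffusion, and our proof gives no rate for $\omega$.

## Appendix A. Properties of the diffusions

### A.1 Barriers and kinks

Fix $\Delta>0$ and set $t=\Delta/2$. For $w\in\mathbb R$, let $\mathcal R_w$ be the closed span in $L^2(\pi)$ of
$$P_t(e_{w-s}P_\Delta e_s),\qquad s\in\mathbb R.$$
The next lemma uses high-frequency functions of one change to locate the state at a barrier or kink.

**Lemma A.1.** *Under Assumption 1, some strictly positive $\xi\in L^2(\pi)$ belongs to $\mathcal R_w$ for every $w$.*

*Proof.* The diffusion has a positive, continuous, symmetric transition density with respect to $\pi$ (Itô and McKean, 1965, §4.11). Let $k_x$ be this density over time $t$, started at $x$. By Chapman–Kolmogorov, $x\mapsto k_x$ is continuous into $L^2(\pi)$, and $P_tg(x)=\int k_xg\,d\pi$.

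*Step 1: estimates.* Let $\varphi=P_tg$. The spectral theorem, the identity $-\langle\mathcal L\varphi,\varphi\rangle=\frac12\int v|\varphi'|^2d\pi$, and $v\ge1/C$ bound the $L^2(\pi)$ norms of $\varphi$, $\varphi'$, $\mathcal L\varphi$, and $(\mathcal L\varphi)'$ by a constant times $\|g\|$. Moreover, $\varphi'$ is locally absolutely continuous, with
$$\varphi''=2\mathcal L\varphi/v-(\ell+v'/v)\varphi'.\tag{A.1}$$

The same norm bound holds for $\ell\varphi$. Indeed, $\ell$ is locally bounded by (2.1). If $f$ has compact support in a tail where $\ell$ is continuously differentiable, integration by parts gives
$$\|\ell f\|^2=-\int\left(\ell'|f|^2+2\ell\operatorname{Re}(\bar ff')\right)d\pi\le C\|f\|^2+(C\|f\|+2\|f'\|)\|\ell f\|.$$
Thus $\|\ell f\|$ is at most a constant times $\|f\|+\|f'\|$. Apply this to $\varphi$ times cutoffs with uniformly bounded derivatives, and use Fatou's lemma.

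*Step 2: high frequencies.* Extend $\pi$ by zero outside $\mathcal X$. Set $j=1$ if there is a finite endpoint and $j=2$ otherwise. Let $x_1<\dots<x_N$ be the points where $\pi^{(j-1)}$ jumps, with jumps $c_a\ne0$. We claim that, for fixed $\varphi=P_tg$ and as $|s|\to\infty$,
$$(-is)^jP_t(\varphi e_s)=\sum_{a=1}^Nc_a\varphi(x_a)e^{isx_a}k_{x_a}+o(1)\quad\text{in }L^2(\pi).\tag{A.2}$$

Take $\|h\|\le1$ and put $\psi=P_th$. Then $\int hP_t(\varphi e_s)\,d\pi=\int e_s\varphi\psi\pi\,dx$. In the sense of distributions,
$$(\varphi\psi\pi)^{(j)}=\sum_ac_a\varphi(x_a)\psi(x_a)\delta_{x_a}+T_h,$$
where $T_h$ is the a.e. derivative. By the product rule, (A.1), and (2.1), $T_h/\pi$ is a finite sum of products of two factors. The first factor does not depend on $h$ and is bounded by a constant times
$$|\varphi|+|\ell\varphi|+|\varphi'|+|\mathcal L\varphi|\in L^2(\pi).$$
The second is one of $\psi$, $\ell\psi$, $\psi'$, and $\mathcal L\psi$.

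As $h$ varies, each second factor is bounded in $L^2(\pi)$. It is also precompact in $L^2$ on compact intervals, by Step 1 and Rellich's theorem. Cauchy–Schwarz makes the tails of $T_h$ uniformly small, so $\{T_h:\|h\|\le1\}$ is precompact in $L^1(dx)$. The Riemann–Lebesgue lemma holds uniformly on such a set. This proves (A.2).

*Step 3: conclusion.* Suppose that $\int g\eta\,d\pi=0$ for all $\eta\in\mathcal R_w$, and let $\varphi=P_tg$. By symmetry,
$$\int P_t(\varphi e_{w-s})\,P_te_s\,d\pi=0\qquad\text{for all }s.$$
Applying (A.2) to $\varphi$ and to $1=P_t1$ shows that
$$\sum_{a,a'}c_ac_{a'}\varphi(x_a)e^{iwx_a}e^{is(x_{a'}-x_a)}\int k_{x_a}k_{x_{a'}}\,d\pi\longrightarrow0.$$
A trigonometric polynomial that tends to zero has zero coefficients. The frequency $x_N-x_1$ arises only from $(a,a')=(1,N)$, and the corresponding integral is positive. Hence $\int gk_{x_1}\,d\pi=\varphi(x_1)=0$. By Hahn–Banach, $\xi:=k_{x_1}$ lies in $\mathcal R_w$. ∎

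### A.2 Proof of Proposition 1

Let $g$ satisfy the premise of (3.2).

**OU process.** The function $\mathbb E[e^{is(X_\Delta-X_0)}\mid X_0=x]$ is a nonzero multiple of $e^{is(\rho-1)x}$, where $\rho=e^{-\kappa\Delta}<1$. Thus the Fourier transform of $g\pi$ vanishes.

**Assumption 1.** For all $w$ and $s$,
$$\int g\,e_{-w}P_\Delta(e_{w-s}P_\Delta e_s)\,d\pi=0.$$
Hence $P_t(ge_{-w})$ annihilates $\mathcal R_w$. Lemma A.1 gives $\int g\,e_{-w}P_t\xi\,d\pi=0$ for all $w$. Since $P_t\xi>0$, we obtain $g=0$.

**Assumption 2.** The Girsanov, Feynman–Kac, and Mehler formulas give the transition density over $\Delta$ as
$$p(x,y)=C_0\sqrt{\pi(y)/\pi(x)}\;e^{-C_1(x-y)^2-C_2(x+y)^2}\,N(x,y),$$
where $C_0,C_1>0$, $C_2\ge0$, and
$$N(x,y)=\mathbb E\exp\left(-\int_0^\Delta V\big(xh(\Delta-\tau)+yh(\tau)+Z_\tau\big)\,d\tau\right).$$
Here $Z$ is a continuous Gaussian bridge that does not depend on $(x,y)$, and $h(\tau)=\sinh(\kappa\tau)/\sinh(\kappa\Delta)$, read as $\tau/\Delta$ if $\kappa=0$. The function $N$ is bounded and continuous. For all $d_1,d_2,d_3$, we have
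$$\int g(x)\pi(x)\,p(x,x+d_1)\,p(x+d_1,x+d_2)\,p(x+d_2,x+d_3)\,dx=0.$$
This holds almost everywhere by assumption and everywhere by continuity, since $g\sqrt\pi$ and $\sqrt\pi$ lie in $L^2(dx)$.

Choose $(d_1,d_2,d_3)=(r,-r,d)$. The terms in $rx$ cancel from the Gaussian exponent, leaving
$$\int g(x)\sqrt{\pi(x)}\,e^{-10C_2x^2}\,H(x+d)\,N_r(x,d)\,dx=0,\tag{A.3}$$
where $H(y):=\sqrt{\pi(y)}e^{-2C_2y^2}$ and $N_r$ is the product of the three factors $N$.

In each factor, the argument of $V$ has the form $r\eta(\tau)+z(\tau)$. The path $z$ is continuous and does not depend on $r$. The function $\eta$ is $h(\tau)$, $h(\Delta-\tau)-h(\tau)$, or $-h(\Delta-\tau)$, so $\eta'$ never vanishes. We have
$$\int_0^\Delta\big[V(r\eta+z)-V(r\eta)\big]d\tau\to0\qquad\text{as }r\to\infty.$$
To see this, first let $z$ be constant on a subinterval. Then $V(\cdot+z)-V$ has a bounded antiderivative, and integration by parts bounds the contribution by $O(1/r)$. Approximation by step functions and uniform continuity of $V$ give the general case.

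Choose a sequence $r\to\infty$ along which the three integrals $\int V(r\eta)\,d\tau$ converge. Then $N_r(x,d)$ converges boundedly to a positive constant. By (A.3), $g\sqrt\pi\,e^{-10C_2x^2}$ is orthogonal to every translate of $H$. Since $H$ decays exponentially, its Fourier transform is analytic and nonzero a.e. Plancherel's theorem gives $g=0$. ∎

## Appendix B. Proofs of identification

### B.1 Proof of Theorem 2

Let $\tilde{\mathcal M}$ be a reversible economy with the same law on the window. Set $n=0$ in case (i). For bounded $F$, define
$$\Psi F:=\mathbb E[F(Y_0,Y_\Delta,\dots,Y_{n\Delta})\mid S_0].$$
For bounded real $f$, let $M_f$ be multiplication by $Kf$.

*Step 1: $\Psi$ has dense range.* In case (i), this is completeness of $K$. With $\alpha=0$, completeness follows from $\mathbb E[g(X_0)e^{isY_0}]=\phi_\epsilon(s)\int ge_s\,d\pi$.

In case (ii), suppose that $g(\alpha,X_0)$ is orthogonal to all functions of $(Y_0,\dots,Y_{n\Delta})$. Put $g_w(x):=\mathbb E[g(\alpha,x)e^{iw\alpha}]$. Test against $\exp(i\sum_js_jY_{j\Delta})$ and cancel $\prod_j\phi_\epsilon(s_j)$, which is nonzero on a dense set. By continuity, for all $w=\sum_js_j$ and all $s_1,\dots,s_n$,
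$$\mathbb E\Big[g_w(X_0)e^{iwX_0}\exp\Big(i\sum_{j=1}^ns_j(X_{j\Delta}-X_0)\Big)\Big]=0.$$
By (3.2), $g_w=0$ for every $w$. Hence $g=0$.

*Step 2: observable inner products.* By reversibility, $\Psi F$ is unchanged if we read the block backward in time. The Markov property therefore shows that the two economies agree on
$$\langle P_{\tau_j}\Psi F,\Psi F'\rangle,\qquad j=1,2,3,\tag{B.1}$$
for some $0<\tau_1<\tau_2<\tau_3$, and on
$$\langle M_fP_\tau M_{f'}P_r\Psi F,\ P_{r'}\Psi F'\rangle\tag{B.2}$$
for some $r,r',\tau>0$. In case (i), the $\tau_j$ are the distances from the first date to the other three, and $r',\tau,r$ are the successive gaps. In case (ii), $F'$ uses the first $n+1$ observations in reverse order, $\tau_j=j\Delta$, and $r=r'=\tau=\Delta$.

*Step 3: the dynamics agree.* By Step 1 and (B.1), the rule
$$UP_{\tau_1/2}\Psi F:=\tilde P_{\tau_1/2}\tilde\Psi F$$
extends to an isometry $U:L^2(m)\to L^2(\tilde m)$. Put $Q=P_{\tau_3-\tau_1}$ and $q=(\tau_2-\tau_1)/(\tau_3-\tau_1)\in(0,1)$. The other two lags give
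$$U^*\tilde QU=Q,\qquad U^*\tilde Q^qU=Q^q.$$

For $z>0$, let $G_z:=(z+\tilde Q)^{-1}U-U(z+Q)^{-1}$. The first identity implies
$$G_z^*(z+\tilde Q)G_z=U^*(z+\tilde Q)^{-1}U-(z+Q)^{-1}.$$
Since $x^q=c_q\int_0^\infty z^{q-1}x(z+x)^{-1}dz$ with $c_q>0$, the second identity implies
$$0=Q^q-U^*\tilde Q^qU=c_q\int_0^\infty z^q\,G_z^*(z+\tilde Q)G_z\,dz.$$
The integrand is continuous and positive semidefinite, so $G_z=0$. Thus $\tilde QU=UQ$, and functional calculus gives
$$\tilde P_tU=UP_t\qquad\text{for all }t\ge0.\tag{B.3}$$
The definition of $U$ and injectivity of $\tilde P_{\tau_1/2}$ now yield $\tilde\Psi=U\Psi$. In particular, $U1=1$ and $\tilde Kf=UKf$.

*Step 4: the observation operators agree.* By (B.2), (B.3), and density,
$$U^*\tilde M_f\tilde P_\tau\tilde M_{f'}U=M_fP_\tau M_{f'}.$$
Let $G:=\tilde M_fU-UM_f$. Using this identity for the pairs $(f,f)$, $(f,1)$, $(1,f)$, and $(1,1)$, we obtain $G^*\tilde P_\tau G=0$. Since $\tilde P_{\tau/2}$ is injective,
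$$\tilde M_fU=UM_f.\tag{B.4}$$

*Step 5: the factor map.* Let $\Pi$ be the strong limit of $P_t$ as $t\to\infty$, which is the projection onto invariant functions. By (B.3), $\tilde\Pi U=U\Pi$. If $h$ is bounded and invariant, then $\mathbb E|h(S_t)-h(S_0)|^2=0$. Hence $\Pi M_fh=h\,\Pi Kf$.

Let $\mathcal F$ be the set of polynomials in $\tanh$ with rational coefficients, and put $\Gamma:=(Kf,\Pi Kf)_{f\in\mathcal F}$. By the preceding identity, each monomial in the coordinates of $\Gamma$ arises from $1$ by applying a sequence of operators $M_f$ and $\Pi$. The same sequence gives the corresponding monomial in $\tilde\Gamma$. Thus (B.4) gives
$$U(\Phi\circ\Gamma)=\Phi\circ\tilde\Gamma\tag{B.5}$$
for every polynomial $\Phi$. Because $U$ preserves integrals and the coordinates are bounded, $\Gamma$ and $\tilde\Gamma$ have the same law. Equation (B.5) then extends to all square-integrable $\Phi$.

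Finally, the state is a.e. a Borel function $\iota$ of $\Gamma$. In case (i), this holds because the functions $Kf$, $f\in\mathcal F$, span a dense subspace of $L^2(m)$. In case (ii), the coordinates $Kf$ determine $\alpha+x$, because distinct translates of a probability law are distinct. By ergodicity, the coordinates $\Pi Kf$ likewise determine $\alpha$. Set $\chi:=\iota\circ\tilde\Gamma$. Then $\chi$ carries $\tilde m$ to $m$ and $Ug=g\circ\chi$, so Step 3 gives (3.1). ∎

### B.2 Proof of Theorem 1

Rescale time so that the dates are $0,1,2,3$.

**Case (i).** By symmetry, suppose that $\phi_\alpha=\phi_{\tilde\alpha}\phi_\zeta$, and take $\zeta$ independent of $X$ and $\epsilon$. The joint characteristic functions share the factor $\phi_{\tilde\alpha}(s_0+\dots+s_3)$, which is nonzero on a dense set. Cancelling it shows that $\zeta+X_t+\epsilon_t$ and $\tilde X_t+\tilde\epsilon_t$ have the same law at the four dates.

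By Theorem 2(i), the second of these economies is a factor of the first. Hence $z+x+\epsilon_0$ has the law of $\chi(z,x)+\tilde\epsilon_0$ for a.e. $(z,x)$. It follows that $\chi(z,x)=z+x+c$ for a constant $c$. Thus $\tilde\epsilon_0$ has the law of $\epsilon_0-c$, and the process $\tilde X$ has the law of $\zeta+X+c$.

In particular, $\mathbb Ee^{is(\tilde X_t-\tilde X_0)}=\mathbb Ee^{is(X_t-X_0)}$. Letting $t\to\infty$ and using ergodicity gives $|\phi_{\tilde X_0}|=|\phi_{X_0}|$. Since also $|\phi_{\tilde X_0}|=|\phi_\zeta||\phi_{X_0}|$, we have $|\phi_\zeta|=1$ near zero. Therefore $\zeta$ is constant, which proves the conclusion.

**Case (ii).** In each economy, define
$$\eta_{w,s}:=\phi_\epsilon(w-s)\phi_\epsilon(s)\,P_{1/2}(e_{w-s}P_1e_s).$$
Evaluate the expectation of $\exp\{i(w-s)Y_2+isY_3-i(w'-s')Y_1-is'Y_0\}$ in both economies. Reversibility gives
$$\phi_\alpha(w-w')\langle\eta_{w,s},\eta_{w',s'}\rangle=\phi_{\tilde\alpha}(w-w')\langle\tilde\eta_{w,s},\tilde\eta_{w',s'}\rangle.\tag{B.6}$$
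For fixed $w$, the scalar factor in $\eta_{w,s}$ is nonzero for a dense set of $s$, so these vectors have closed span $\mathcal R_w$. Taking $w'=w$ in (B.6) shows that $\eta_{w,s}\mapsto\tilde\eta_{w,s}$ extends to an isometry on $\mathcal R_w$.

Normalize the vector $\xi$ of Lemma A.1 to unit length, and let $\tilde\xi_w$ be its image under this isometry. Then
$$\phi_\alpha(w-w')=\phi_{\tilde\alpha}(w-w')\langle\tilde\xi_w,\tilde\xi_{w'}\rangle.$$
The inner product tends to one as $w'\to w$, so $w\mapsto\tilde\xi_w$ is continuous. The inner product depends only on $w-w'$ where $\phi_{\tilde\alpha}(w-w')\ne0$, and hence everywhere by continuity. As a Gram kernel, it is positive definite. By Bochner's theorem, it equals $\phi_\zeta(w-w')$ for some random variable $\zeta$. Case (i) now applies.

**Case (iii).** We combine the moment of Arellano and Bond (1991) with Kotlarski's argument. All components of both economies are integrable, because they are independent and their sum is integrable. Shift constants so that $\epsilon$, $\tilde X$, and $\tilde\epsilon$ have mean zero. Let $\rho=e^{-\kappa}$ and $g(x):=\mathbb E[\tilde X_2-\rho\tilde X_1\mid\tilde X_0=x]$. For $j=1,2$, evaluating $\mathbb E[(Y_{j+1}-\rho Y_j)e^{isY_0}]$ in both economies gives
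$$(1-\rho)\mathbb E[\alpha e^{isY_0}]=(1-\rho)\mathbb E[\tilde\alpha e^{is\tilde Y_0}]+\phi_{\tilde\alpha}(s)\phi_{\tilde\epsilon}(s)\int e_s\tilde P_{j-1}g\,d\tilde\pi.$$
Comparing the two equations yields $\tilde P_1g=g$, so $g=0$ by ergodicity. Hence $\phi_\alpha'/\phi_\alpha=\phi_{\tilde\alpha}'/\phi_{\tilde\alpha}$ wherever $\phi_{Y_0}\ne0$. The continuously differentiable ratio $\phi_{\tilde\alpha}/\phi_\alpha$ thus has zero derivative on a dense set and equals one. Case (i) applies. ∎

## Appendix C. Saving and stability

### C.1 A common space of forecasts

We represent all economies on one compact space. Let $\mathbb T$ be the set of positive numbers in the rational span of $\{1\}\cup D$, and let $\mathcal F$ be as in Appendix B.1. A *term* is a formal expression built from rational constants and the symbols $Kf$, $f\in\mathcal F$, by finitely many sums, products, and applications of $P_t$, $t\in\mathbb T$. There are countably many terms. In every economy, a term $g$ defines a Borel function bounded by a constant $c_g$ that does not depend on the economy.

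The *type* of a state $s$ is $\vartheta(s):=(g(s))_g\in\prod_g[-c_g,c_g]$. Let $\Theta$ be the closure of the set of all types in all reversible economies. It is compact and metrizable. By Stone–Weierstrass, the coordinate functions $\hat g$ are dense in $C(\Theta;\mathbb R)$.

The maps $\hat g\mapsto\widehat{P_tg}$ and $f\mapsto\widehat{Kf}$ are well defined, rational-linear, and positive, and they preserve $1$, because these properties hold in every economy. They therefore extend to weakly continuous Markov kernels $\hat P_t$ on $\Theta$ and $\hat K$ from $\Theta$ to $[-\infty,\infty]$. In every economy,
$$P_t(h\circ\vartheta)=(\hat P_th)\circ\vartheta,\qquad Kf=(\hat Kf)\circ\vartheta.\tag{C.1}$$

Let $\Theta_0$ be the set of $\theta$ such that $\hat P_{t_1}\cdots\hat P_{t_j}\hat K(\theta,\mathbb R)=1$ for all $j\ge0$ and all $t_1,\dots,t_j\in\mathbb T$. This set is Borel, contains every actual type, and is absorbing for each $\hat P_t$. The kernels remain weakly continuous when restricted to $\Theta_0$ and $\mathbb R$.

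### C.2 Household solution

On $\Theta_0$, the Bellman equation at cash on hand $z\ge b$ is
$$J(z,\theta)=\max_{0\le a<z}\Big\{u(z-a)+\beta\iint J(Ra+e^y+b,\theta')\,\hat K(\theta',dy)\,\hat P_1(\theta,d\theta')\Big\}.$$
The right side is a contraction on bounded continuous functions that are concave in $z$. Since $u(0+)=-\infty$, optimal consumption is bounded away from zero. Berge's theorem and strict concavity therefore give a unique, continuous saving policy $a(z,\theta)$. By (C.1), the optimal policy in every economy is $a(z,\vartheta(s))$.

The next bound is of a standard kind (see Ma, Stachurski, and Toda, 2020). We prove it because we need a constant common to all economies. Let $\lambda:=(\beta R)^{1/\gamma}<1$.

**Lemma C.1.** *Optimal saving is nondecreasing in $z$ with Lipschitz constant $\lambda/R$. In every economy, $\mathbb Ea_t$ is nondecreasing, and if $\mathbb Ee^{Y_0}<\infty$, then*
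$$0\le A-\mathbb Ea_t\le\frac{\lambda^t}{1-\lambda}\left(\mathbb Ee^{Y_0}+b\right).\tag{C.2}$$

*Proof.* We use induction on the horizon. Saving is zero in the last period. If the claim holds next period, consumption $c$ in that period increases in cash at a rate of at least $1-\lambda/R$. Fix the current type and define
$$H(a):=\left(\beta R\,\mathbb E\big[c(Ra+e^{Y'}+b,\theta')^{-\gamma}\big]\right)^{-1/\gamma}.$$
The reverse Minkowski inequality gives $H(a+\delta)\ge H(a)+(R/\lambda-1)\delta$ for $\delta\ge0$. The necessary and sufficient first-order condition is
$$z-a\le H(a),\qquad\text{with equality if }a>0.\tag{C.3}$$
If savings $a>a^\circ$ are optimal at $z$ and $z^\circ$, then (C.3) gives $z-z^\circ\ge(R/\lambda)(a-a^\circ)$. This proves monotonicity and the Lipschitz bound. Both pass to the infinite horizon, because values converge uniformly and maximizers are unique.

Now compare the household with one that faces the same shocks but restarts with zero assets at date 1. At date $t+1$, their assets differ by an amount in $[0,\lambda^ta_1]$. By stationarity, the second household's assets have the law of $a_t$. Since $a_1\le e^{Y_0}+b$, summing over dates gives (C.2). ∎

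### C.3 Proof of Theorem 3

Let $\nu_k$ be the law of the type in $\mathcal M_k$. By compactness, every subsequence has a further subsequence that converges weakly to some $\nu$ on $\Theta$. We show that $\nu$ is the law of the type in $\mathcal M$.

*Step 1: the limit is a reversible economy.* For terms $g,h$ and $t,r\in\mathbb T$, the identities
$$\int\hat g\,\hat P_t\hat h\,d\nu_k=\int\hat h\,\hat P_t\hat g\,d\nu_k,\qquad\int\big|\hat P_t\hat P_r\hat g-\hat P_{t+r}\hat g\big|^2d\nu_k=0$$
have continuous integrands and pass to $\nu$. Thus $(\hat P_t)_{t\in\mathbb T}$ is a semigroup of self-adjoint Markov contractions on $L^2(\nu)$.

To prove strong continuity, put
$$d_t(g):=\sup_k\left(\mathbb E_k|g(S_t)-g(S_0)|^2\right)^{1/2}.$$
This quantity is subadditive in $g$ and satisfies $d_t(gh)\le c_gd_t(h)+c_hd_t(g)$. It also satisfies $d_t(P_rg)\le d_t(g)$, because $\mathbb E|g(S_t)-g(S_0)|^2=2\langle(1-P_t)g,g\rangle$. By (4.1) and induction on terms, $d_t(g)\to0$ as $t\downarrow0$.

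Jensen's inequality and weak convergence give $\|\hat P_t\hat g-\hat g\|_{L^2(\nu)}\le d_t(g)$. The semigroup therefore extends by strong continuity to all $t\ge0$. The added operators are self-adjoint and Markov, so they are given by kernels.

The law $\nu\hat K$ is the limit of the laws of $Y_0$ and is concentrated on $\mathbb R$. Since $\nu$ is invariant, $\nu(\Theta_0)=1$. Hence $(\Theta_0,\nu,\hat P,\hat K)$ is a reversible economy, and its type map is the identity.

*Step 2: identification of the limit.* For $f_t\in\mathcal F$, the moment $\mathbb E\prod_{t\in D}f_t(Y_t)$ is the integral of a term. The limit economy therefore has the same law of $Y_D$ as $\mathcal M$. Since $D$ determines $\mathcal M$, there is a factor map $\chi$. By (3.1) and induction on terms, $\theta=\vartheta(\chi(\theta))$ for $\nu$-a.e. $\theta$. Thus $\nu$ is the law of the type in $\mathcal M$, and the whole sequence $\nu_k$ converges to it. All these laws are concentrated on $\Theta_0$, so they also converge weakly on $\Theta_0$.

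*Step 3: economic outcomes.* By Appendix C.2, welfare is the integral against the type law of a fixed bounded continuous function on $\Theta_0$. The same is true of $\mathbb Ef(a_t)$ for each $t$ and each bounded continuous $f$. Hence welfare converges, and $a_t$ converges in law.

The bound $a_t\le R^t\sum_{j<t}(e^{Y_j}+b)$ makes $a_t$ uniformly integrable over $\mathcal C$, so $\mathbb Ea_t$ converges. The bound (C.2) is uniform over $\mathcal C$, so $A(\mathcal M_k)\to A(\mathcal M)$.

Finally, let $\omega(\delta)$ be the supremum of $\operatorname{Err}$ over members of $\mathcal C$ whose law of $Y_D$ lies within squared total variation distance $\delta$ of its law in $\mathcal M$, with value zero if there are none. We have shown that $\omega(\delta)\to0$. Pinsker's inequality gives (4.2). ∎

### C.4 Proof of Corollary 1

Let $\rho_k:=\int\sqrt{pp_k}$. The variable $\prod_i\sqrt{p_k(y_i)/p(y_i)}$ has mean $\rho_k^I$, so it exceeds $k^2I^2\rho_k^I$ with probability at most $k^{-2}I^{-2}$. By Borel–Cantelli, almost surely, for all large $I$ and all $k$,
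$$\sum_i\log\frac{p_k(y_i)}{p(y_i)}-4\log k\le4\log I+2I\log\rho_k.$$
Apply this at $\hat k$, compare with a fixed candidate $j$, and use the strong law. We obtain $\limsup_I(-2\log\rho_{\hat k})\le\mathrm{KL}(p\,\|\,p_j)$ for every $j$. The squared total variation distance is at most $1-\rho_{\hat k}^2\le-2\log\rho_{\hat k}$. The definition of $\omega$ completes the proof. ∎

### C.5 Proof of Proposition 2

Let $Z$ and $Z'$ be independent stationary symmetric chains on $\{-1,1\}$ with autocorrelation $\rho^t$, where $0<\rho<1$. In $\mathcal M$, the state is $Z_t$, and we set $\zeta_t=Z_t$. In $\tilde{\mathcal M}$, the state is $(Z_t,Z'_t)$, and we set $\zeta_t=(Z_t+Z'_t)/\sqrt2$. In both economies, earnings take a high value with probability $(2+\zeta_t)/4$ and a low value otherwise. The kernel $K$ of $\mathcal M$ is an invertible $2\times2$ matrix and is therefore complete.

The law of earnings at three dates depends only on the expectations of products of $\zeta$ at one, two, and three distinct dates. These equal $0$, $\rho^{|t-t'|}$, and $0$ in both economies.

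Let $q>1$ be the ratio of the marginal utilities of low and high total income. We can obtain any such $q$ by choosing the two earnings values. By the Euler condition (C.3), never saving is optimal if and only if
$$\beta R\left[1+(q-1)\frac{2-\rho\zeta}{4}\right]\le1$$
at every value $\zeta$ of the state variable. Choose $q$ to give equality at $\zeta=-1$. Then $A(\mathcal M)=0$. In $\tilde{\mathcal M}$, the condition fails at $\zeta=-\sqrt2$. Households therefore save from zero assets at some combination of state and earnings, and each combination has positive probability at date zero. By Lemma C.1, $A(\tilde{\mathcal M})\ge\mathbb Ea_1>0$. ∎
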